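# An Optimal Single-Loop Method for s-Rectangular Robust Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Xue, Deng and Ye gave a single-loop policy gradient method for convex $s$-rectangular robust MDPs. Its bound is $O(\varepsilon^{-4})$ iterations, under a bounded distribution-mismatch assumption. We give a single-loop method that uses the same two projections per iteration and needs $O(\Lambda(1-\gamma)^{-3}\varepsilon^{-1})$ iterations. Here $\Lambda$ is a diameter parameter, and $\Lambda=2\sqrt{SA}$ is always valid. The guarantee holds at every iteration and from every initial state, with no mismatch assumption. We prove a matching lower bound in $\Lambda$, $1-\gamma$ and $\varepsilon$ for all deterministic algorithms that access the ambiguity set by projections. We also prove subgradient dominance for $s$-rectangular robust MDPs, which Kitamura et al. (2026) list as an open problem.

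## 1. Introduction

### 1.1 Setting

There are $S$ states, $A$ actions, costs $c_{sas'}\in[0,1]$ and a discount factor $\gamma\in(0,1)$. Put $H=1/(1-\gamma)$. Unmarked norms are Euclidean, and $\Delta_n$ is the probability simplex.

The ambiguity set is $\mathcal P=\prod_s\mathcal P_s$, where each $\mathcal P_s\subseteq(\Delta_S)^A$ is nonempty, compact and convex. The policy set is $\Pi=\prod_sX_s$, where each $X_s\subseteq\Delta_A$ is nonempty, compact and convex. The usual case is $X_s=\Delta_A$. Smaller sets express constraints, or a known bound on the distance to an optimal policy.

Let $V^{\pi,p}\in\mathbb R^S$ be the vector of expected discounted costs. For an initial distribution $\rho$, the problem is
$$\min_{\pi\in\Pi}\phi(\pi),\qquad \phi(\pi)=\max_{p\in\mathcal P}J(\pi,p),\qquad J(\pi,p)=\rho^\top V^{\pi,p}.$$

For $v\in\mathbb R^S$, define a bilinear form in $(x,p)\in\mathbb R^A\times\mathbb R^{A\times S}$ by
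$$f_s(x,p;v)=\sum_{a,s'}x_a\,p_{as'}\,(c_{sas'}+\gamma v(s')).$$
Define the Bellman operators
$$\mathcal T^\pi v(s)=\max_{p\in\mathcal P_s}f_s(\pi_s,p;v),\quad \mathcal T_pv(s)=\min_{x\in X_s}f_s(x,p_s;v),\quad \mathcal Tv(s)=\min_{x\in X_s}\max_{p\in\mathcal P_s}f_s(x,p;v).$$

We use the following standard facts [2]. These operators are monotone $\gamma$-contractions in $\|\cdot\|_\infty$. Their fixed points are, respectively,
$$V^\pi=\max_{p\in\mathcal P}V^{\pi,p},\qquad V_p=\min_{\pi\in\Pi}V^{\pi,p},\qquad V^*=\min_{\pi\in\Pi}V^\pi,$$
and each extremum is attained at all states simultaneously. Thus $V_p\le V^*\le V^\pi$ for $(\pi,p)\in\Pi\times\mathcal P$, and for every $\rho$,
$$\phi(\pi)-\min_\Pi\phi\le\|V^\pi-V_p\|_\infty .$$

An instance *has parameter* $\Lambda\ge1$ if it comes with positive numbers $R_s\ge\operatorname{diam}X_s$ and $D_s\ge\operatorname{diam}\mathcal P_s$ such that
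$$\sqrt S\,R_sD_s\le\Lambda\quad\text{for all }s.$$
Taking $R_s=\sqrt2$ and $D_s=\sqrt{2A}$ shows that every instance has parameter $2\sqrt{SA}$.

### 1.2 Previous results

**Single-loop methods.** The best bound we know for general convex $s$-rectangular sets is that of the SRPG method of Lin, Xue, Deng and Ye [1, Theorem 4.2]. It states that one of the first $K$ averaged policies is $O(K^{-1/4})$-optimal, with a constant that depends on a mismatch coefficient.

The proof uses a subgradient dominance theorem of Wang, Ho and Petrik [3], whose own double-loop method takes $O(\varepsilon^{-4})$ outer iterations. Kitamura et al. [4] showed that this dominance theorem is false for general ambiguity sets. They list the $s$-rectangular case as open.

**Nested first-order methods.** Grand-Clément and Kroer [5] interleave epochs of primal-dual steps with approximate value iteration. For ellipsoidal and Kullback–Leibler sets they report complexity $O(A^2S^3\log S\cdot\varepsilon^{-1}\log\varepsilon^{-1})$, with the dependence on $\gamma$ suppressed.

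Wang, Xu, Ho and Petrik [6] state $O(\varepsilon^{-1})$ and $O(\log\varepsilon^{-1})$ bounds on the outer iterations of a double-loop method with increasing step sizes. Each outer iteration solves for a worst-case kernel, so these are not projection counts. Large steps against a worst-case kernel also need not converge under our hypotheses alone. For example, let two actions have expected costs $\theta$ and $1-\theta$, where nature chooses $\theta\in[0,1]$. From any nonuniform policy, projected steps of size at least 2 alternate between the two deterministic policies, both of which have error $1/2$.

**Related settings.** For zero-sum Markov games, $\widetilde O(1/\varepsilon)$ rates are known with nested loops [7] and with single loops [8, 9]. In those games both players choose from simplices. For explicitly described ambiguity sets, convex programming and specialised algorithms achieve polylogarithmic dependence on $1/\varepsilon$, or exact solutions [2, 10, 11]. We study first-order methods that only project onto $\mathcal P$. We know of no earlier lower bound for robust MDPs in this model.

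### 1.3 New results

**Theorem 1 (upper bound).** On any instance with parameter $\Lambda$, the algorithm of Section 2 satisfies, for every $k\ge0$,
$$\|V^{\bar\pi_k}-V_{\bar p_k}\|_\infty\le\frac{210\,\Lambda H^3}{k+21H}.$$
Each iteration uses one projection onto $\Pi$, one projection onto $\mathcal P$, and $O(S^2A)$ further arithmetic operations.

In the setting of [1], the stationary policy $\bar\pi_k$ is therefore $\varepsilon$-optimal for every initial distribution as soon as
$$k\ge\frac{420\sqrt{SA}}{(1-\gamma)^3\varepsilon}.$$
The algorithm needs neither $\varepsilon$ nor an iteration budget as input.

For the lower bound, a *projection algorithm* is given $S,A,\gamma,c,\rho$, all $X_s,R_s,D_s$, and one point of $\mathcal P$. In one query it submits any $q\in\mathbb R^{S\times A\times S}$ and receives $\operatorname{Proj}_{\mathcal P}(q)$, which consists of one projection at every state. All other computation is free, including exact evaluation of $J$ and its gradients. The algorithm outputs a stationary policy, which need not lie in $\Pi$. The iterations of SRPG and of our method both fit this model.

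**Theorem 2 (lower bound).** Let $\gamma\in[1/2,1)$ and $\Lambda\ge1$, and let $K\ge\Lambda^2H^3$ be an integer. For every deterministic projection algorithm making at most $K$ queries, there is an instance with parameter $\Lambda$ on which the output $\hat\pi$ satisfies
$$\phi(\hat\pi)-\min_\Pi\phi\ge10^{-6}\,\frac{\Lambda H^3}{K}.$$
In this instance, $\Pi$ contains a minimiser of $\phi$ over all stationary policies.

Hence, for $\gamma\ge1/2$ and $\varepsilon\le c_0/\Lambda$, where $c_0>0$ is an absolute constant, the deterministic projection complexity is
$$\Theta\!\left(\frac{\Lambda}{(1-\gamma)^3\,\varepsilon}\right).$$
In this model, nested loops can improve on our method by at most a constant factor.

**Theorem 3 (subgradient dominance).** Let $X_s=\Delta_A$, let each $\mathcal P_s$ be compact but not necessarily convex, and suppose $\rho_{\min}=\min_s\rho_s>0$. Then for every $\pi\in\Pi$ and every $g\in\partial\phi(\pi)$,
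$$\phi(\pi)-\min_\Pi\phi\le\frac{H}{\rho_{\min}}\,\max_{\pi'\in\Pi}\langle g,\pi-\pi'\rangle .$$

This answers the question of [4] for $s$-rectangular transition ambiguity. Theorems 1 and 2 do not depend on it.

**Scope.** As in [1], our guarantee concerns a running average of the policies. Optimality is in terms of $\Lambda$, over instances of unrestricted size. The hard instances have exponentially many states in $H$, and their sets $X_s$ are proper subsets of the simplex. We do not claim that the factor $\sqrt{SA}$ is optimal.

## 2. The algorithm and the proof of Theorem 1

### 2.1 The algorithm

Set
$$B=H\Lambda,\quad G=\frac{\sqrt S H}{2},\quad \eta_s=\frac{R_s}{GD_s},\quad \eta_s'=\frac{D_s}{GR_s},\quad \beta_k=\frac{21H}{21H+k},\quad \tau_k=\frac{B\beta_k^2}{7}.$$
Write $\operatorname{clip}_\tau$ for the projection of a real number onto $[-\tau,\tau]$.

Start with any $(\pi_0,p_0)=(\bar\pi_0,\bar p_0)\in\Pi\times\mathcal P$ and with $v_0=0$. At iteration $k$, perform the following updates at every state $s$. We omit the index $s$ on policies and kernels.
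$$
\begin{aligned}
\pi_{k+1}&=\operatorname{Proj}_{X_s}\big(\pi_k-\eta_s\nabla_xf_s(\pi_k,p_k;v_k)\big),\\
p_{k+1}&=\operatorname{Proj}_{\mathcal P_s}\big(p_k+\eta'_s\nabla_pf_s(2\pi_{k+1}-\pi_k,p_k;v_k)\big),\\
v_{k+1}(s)&=v_k(s)+\operatorname{clip}_{\tau_k}\big(f_s(\bar\pi_k,\bar p_k;v_k)-v_k(s)\big),\\
(\bar\pi_{k+1},\bar p_{k+1})&=(1-\beta_k)(\bar\pi_k,\bar p_k)+\beta_k(\pi_{k+1},p_{k+1}).
\end{aligned}
$$

At $v=V^{\pi,p}$, the gradients of $f_s$ are the gradients of $J$ up to the occupancy weight of $s$. We drop that weight and replace $V^{\pi,p}$ by the critic $v_k$.

The first two lines are a Chambolle–Pock step [12]. Slowly moving critics have been used for Markov games [13, 8], and clipping the temporal-difference error is a familiar heuristic [14]. Our main observation is Lemma 5 below: with clipping, errors in the local games enter the Bellman residual without being multiplied by $H$.

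We record three facts. First, $v_k\in[0,H]^S$ for all $k$. This follows by induction, because $v_{k+1}(s)$ lies between $v_k(s)$ and $f_s(\bar\pi_k,\bar p_k;v_k)\in[0,H]$.

Second, $\beta_k-\beta_{k+1}=\beta_k\beta_{k+1}/(21H)$, so
$$3B(\beta_k-\beta_{k+1})\le(1-\gamma)\tau_k. \tag{1}$$

Third, for $z=(x,p)$ and $z'=(x',p')$ in $X_s\times\mathcal P_s$, put
$$\mathcal D(z,z')=\mathcal D_X(x,x')+\mathcal D_P(p,p')=\frac{\|x-x'\|^2}{2\eta_s}+\frac{\|p-p'\|^2}{2\eta'_s}.$$
Then for all $v\in[0,H]^S$,
$$|f_s(x-x',p-p';v)|\le\mathcal D(z,z')\le B/2. \tag{2}$$
To see this, note that the rows of $p-p'$ sum to zero. We may therefore subtract $H/2$ from each number $c_{sas'}+\gamma v(s')\in[0,H]$. Cauchy–Schwarz then bounds the left side by $G\|x-x'\|\|p-p'\|$. This is at most $\mathcal D(z,z')$, because $\eta_s\eta'_sG^2=1$. Finally, $\mathcal D\le GR_sD_s\le B/2$.

### 2.2 The averages track the local games

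**Lemma 4.** For all $k$, we have $\mathcal T^{\bar\pi_k}v_k-\mathcal T_{\bar p_k}v_k\le2B\beta_k$ at every state.

*Proof.* Fix $s$ and $z=(x,p)\in X_s\times\mathcal P_s$. Write $F_k=f_s(\cdot,\cdot\,;v_k)$ and $z_k=(\pi_k,p_k)$, and define
$$\Phi_k(z,z')=\mathcal D(z,z')-F_k(x-x',p-p').$$
By (2), $0\le\Phi_k\le B$. Since $\|v_{k+1}-v_k\|_\infty\le\tau_k$, we have $|F_{k+1}-F_k|\le\tau_k$ on $X_s\times\mathcal P_s$. Expanding the bilinear term into four terms gives $|\Phi_{k+1}-\Phi_k|\le4\tau_k$.

The optimality conditions of the two projections are the three-point inequalities
$$
\begin{aligned}
F_k(\pi_{k+1}-x,\,p_k)&\le\mathcal D_X(x,\pi_k)-\mathcal D_X(x,\pi_{k+1})-\mathcal D_X(\pi_{k+1},\pi_k),\\
F_k(2\pi_{k+1}-\pi_k,\,p-p_{k+1})&\le\mathcal D_P(p,p_k)-\mathcal D_P(p,p_{k+1})-\mathcal D_P(p_{k+1},p_k).
\end{aligned}
$$
By bilinearity, $F_k(\pi_{k+1},p)-F_k(x,p_{k+1})$ equals the sum of the two left sides plus
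$$-F_k(x-\pi_k,p-p_k)+F_k(x-\pi_{k+1},p-p_{k+1})+F_k(\pi_{k+1}-\pi_k,p_{k+1}-p_k).$$
Adding the inequalities and using $\Phi_k(z_{k+1},z_k)\ge0$ gives
$$F_k(\pi_{k+1},p)-F_k(x,p_{k+1})\le\Phi_k(z,z_k)-\Phi_k(z,z_{k+1}). \tag{3}$$

Define
$$\Gamma_k=F_k(\bar\pi_k,p)-F_k(x,\bar p_k),\qquad \mu_k=\Phi_k(z,z_k),\qquad \Psi_k=\Gamma_k+\beta_k\mu_k .$$
The averaging rule, (3) and the two drift bounds give
$$\Gamma_{k+1}\le(1-\beta_k)\Gamma_k+\beta_k(\mu_k-\mu_{k+1}+4\tau_k)+2\tau_k .$$
Since $\beta_{k+1}\le\beta_k\le1$ and every $\mu_k$ lies in $[0,B]$,
$$\Psi_{k+1}\le(1-\beta_k)\Gamma_k+\beta_k\mu_k+6\tau_k\le(1-\beta_k)\Psi_k+B\beta_k^2+6\tau_k .$$

We have $\Psi_0\le1+B\le2B\beta_0$. If $\Psi_k\le2B\beta_k$, then $B\beta_k^2=7\tau_k$ and (1) give
$$\Psi_{k+1}\le2B\beta_k-\tau_k\le2B\beta_{k+1}.$$
So $\Gamma_k\le\Psi_k\le2B\beta_k$ for all $k$. Maximising over $z$ proves the lemma. ∎

### 2.3 Clipping controls the Bellman residual

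**Lemma 5.** Suppose $\|\mathcal Tv-v\|_\infty\le r$ and $\|y-\mathcal Tv\|_\infty\le r-\tau$, where $\tau\ge0$. Let $v'=v+\operatorname{clip}_\tau(y-v)$, with clipping applied coordinatewise. Then
$$\|\mathcal Tv'-v'\|_\infty\le r-(1-\gamma)\tau .$$

*Proof.* We have $\|\mathcal Tv'-\mathcal Tv\|_\infty\le\gamma\tau$. In each coordinate, $v'\ge\min\{v+\tau,y\}$, so
$$\mathcal Tv'-v'\le\gamma\tau+\max\{\mathcal Tv-v-\tau,\ \mathcal Tv-y\}\le\gamma\tau+r-\tau .$$
The bound on $v'-\mathcal Tv'$ follows in the same way from $v'\le\max\{v-\tau,y\}$. ∎

**Proof of Theorem 1.** Put $y_k(s)=f_s(\bar\pi_k,\bar p_k;v_k)$. Both $y_k$ and $\mathcal Tv_k$ lie between $\mathcal T_{\bar p_k}v_k$ and $\mathcal T^{\bar\pi_k}v_k$. By Lemma 4 and $\tau_k\le B\beta_k$,
$$\|y_k-\mathcal Tv_k\|_\infty\le2B\beta_k\le3B\beta_k-\tau_k .$$
Initially $\|\mathcal Tv_0-v_0\|_\infty\le1\le3B\beta_0$. Applying Lemma 5 with $r=3B\beta_k$, together with (1), gives by induction
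$$\|\mathcal Tv_k-v_k\|_\infty\le3B\beta_k\quad\text{for all }k.$$
By Lemma 4 again, both $\mathcal T^{\bar\pi_k}v_k$ and $\mathcal T_{\bar p_k}v_k$ are within $5B\beta_k$ of $v_k$. By contraction, the fixed points $V^{\bar\pi_k}$ and $V_{\bar p_k}$ are within $5HB\beta_k$ of $v_k$. Therefore
$$\|V^{\bar\pi_k}-V_{\bar p_k}\|_\infty\le10HB\beta_k=\frac{210\,BH^2}{k+21H}. \tag{4}$$
Substituting $B=H\Lambda$ completes the proof. ∎

### 2.4 Other geometries

The proof used only $B\ge1$, condition (2) and the three-point inequalities. So (4) holds for any Bregman divergences $\mathcal D_X,\mathcal D_P$ of differentiable convex functions that satisfy (2). The first two updates become
$$\pi_{k+1}\in\arg\min_{x\in X_s}\{F_k(x,p_k)+\mathcal D_X(x,\pi_k)\},\qquad p_{k+1}\in\arg\min_{p\in\mathcal P_s}\{\mathcal D_P(p,p_k)-F_k(2\pi_{k+1}-\pi_k,p)\}.$$

For $n\ge3$, let $q=1+1/\ln n$, and let $d_n$ be the Bregman divergence of $\|\cdot\|_q^2/(2(q-1))$. This function is 1-strongly convex with respect to $\|\cdot\|_q$ [15]. For $u,w\in\Delta_n$,
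$$\|u-w\|_1^2/18\le d_n(u,w)\le\ln n .$$
The lower bound uses $\|\cdot\|_1\le3\|\cdot\|_q$. For the upper bound, the gradient at $w$ is nonnegative, so $(q-1)d_n(u,w)\le\frac12\|u\|_q^2+\frac12\|w\|_q^2\le1$.

**Robust MDPs.** We have $|f_s(x-x',p-p';v)|\le\frac H2\sum_a|x_a-x_a'|\,\|p_a-p_a'\|_1$. For $S\ge3$ and $\lambda=\sqrt{A\ln S}$, the choice
$$\mathcal D=\frac{3H}{2}\Big(\frac\lambda2\|x-x'\|^2+\frac1\lambda\sum_ad_S(p_a,p'_a)\Big)$$
therefore satisfies (2) with $B=6H\lambda$. So $O(\sqrt{A\log S}\,H^3/\varepsilon)$ Bregman steps suffice.

**Zero-sum Markov games.** The proof also applies when the second player chooses $y\in\Delta_{A'}$ and $f_s(x,y;v)$ is the usual one-step payoff, with $A,A'\ge3$. Here the left side of (2) is at most $\frac H2\|x-x'\|_1\|y-y'\|_1$. Take $\mathcal D=\frac{9H}{2}(\lambda d_A+d_{A'}/\lambda)$ with $\lambda=\sqrt{\ln A'/\ln A}$. Then (2) holds with $B=18H\sqrt{\ln A\ln A'}$. This gives a stationary $\varepsilon$-Nash equilibrium in $O(\sqrt{\log A\log A'}\,H^3/\varepsilon)$ single-loop iterations. We have not compared this corollary with the recent preprint [16], and we claim no priority for it.

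## 3. Proof of Theorem 2

We place a hard local problem at each internal node of a tree of height $\Theta(H)$. Each local problem is a hidden orthogonal chain, in the tradition of the resisting oracles of [17, 18], and it withstands about $m$ queries.

Useful work at a node can begin only after the algorithm learns which of its children is the good one. The levels must therefore be solved in order, as in pointer chasing [19]. Nature can also force each local error to be repeated about $H$ times.

### 3.1 Public data

Set
$$L=\lceil H/24\rceil,\qquad m=\lceil K/L\rceil+1,\qquad N=L(m-1),$$
$$W=2N,\qquad n=2(N+m),\qquad \kappa=\frac1{\sqrt{2m}},\qquad \alpha=\frac{\Lambda}{16\sqrt m}.$$
Since $N\ge K$, we may assume that the algorithm makes exactly $N$ queries. From $H/24\le L\le H$ and $K\ge\Lambda^2H^3$ we get
$$\Lambda^2H^2\le m\le\frac{26K}{H},\qquad \alpha\le\frac1{16H}. \tag{5}$$

**Actions** are triples $(j,l,\sigma)\in[W]\times[n]\times\{\pm1\}$.

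**States** are of three kinds.

- The nodes of a complete $W$-ary tree. The root has level $L$. The leaves have level 0 and are absorbing. The $j$-th child of $s$ is written $sj$.
- A gate $[s,j]$ for every internal node $s$ and every $j\in[W]$.
- Absorbing states, forming sets $Z_+,Z_-,Z_0$ of sizes $M,M,2n$.

Choose $M$ so large that $S\le3M$ and $\alpha\sqrt{5nm/M}\le1/(6nH)$. The initial state is the root.

**Costs** depend only on the current state. We specify them after subtracting $1/2$, which shifts all values by the same constant. The cost is $+1/2$ on $Z_+$ and on every leaf that is not a first child. It is $-1/2$ on $Z_-$, and 0 elsewhere.

**Gates.** At $[s,j]$, nature chooses any distribution on $\{s,sj\}$, the same for all actions. Actions are thus irrelevant at gates and at absorbing states. At these states let $X_s$ be a singleton, $D_s=\sqrt{2A}$ and $R_s=\Lambda/\sqrt{2SA}$.

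**Internal nodes.** Let
$$X_s=\{x\in\Delta_A:\|x\|^2\le4/n\},\qquad R_s=\sqrt{8/n},\qquad D_s=\alpha\sqrt{10nm/M}.$$
The set $X_s$ is the intersection of the simplex with a ball around the uniform policy. Its elements are nonnegative, so its diameter is at most $R_s$. Also $\sqrt SR_sD_s\le\alpha\sqrt{240m}\le\Lambda$.

Under the nominal kernel $p^\circ_s$, action $(j,l,\sigma)$ leads to the gate $[s,j]$ with probability $\gamma$. Each of $Z_+,Z_-,Z_0$ receives probability $1/(3H)$, spread uniformly.

Define a linear map $E:\mathbb R^A\times\mathbb R^n\to\mathbb R^{A\times S}$ as follows. The matrix $E(e,\nu)$ has entry $\pm\alpha e_a/M$ at $(a,z)$ for $z\in Z_\pm$. In one fixed row, its entries on $Z_0$ are $(\alpha/\sqrt M)(\nu,-\nu)$. All other entries are zero. Its rows sum to zero, and
$$\|E(e,\nu)\|^2=\frac{2\alpha^2}{M}\big(\|e\|^2+\|\nu\|^2\big). \tag{6}$$
By (5) and the choice of $M$, the matrix $p_s^\circ+E(e,\nu)$ is a transition kernel whenever $\|e\|_\infty\le2$ and $\|\nu\|^2\le5nm$.

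We will take $\mathcal P_s=p_s^\circ+E(Y_s)$ for a hidden polytope $Y_s$ containing 0. The feasible point given to the algorithm at $s$ is $p_s^\circ$. By (6), projecting $q_s$ onto $\mathcal P_s$ amounts to projecting $(E^*E)^{-1}E^*(q_s-p_s^\circ)$ onto $Y_s$. We therefore regard a query at $s$ as a pair $(\xi,\zeta)\in\mathbb R^A\times\mathbb R^n$.

### 3.2 Hidden data

Each internal node $s$ has its own hidden data:

- an index $j_s\in[W]$, with $j_s=1$ on level 1;
- a vector $b\in\mathbb R^W$ with $b_{j_s}=1$ and $\|b\|^2\le2$, so that $\|b\|_\infty=1$;
- mutually orthogonal vectors $w_1,\dots,w_m\in[-1,1]^n$ with $\|w_i\|^2=n/2$;
- mutually orthogonal vectors $\nu_1,\dots,\nu_m\in\mathbb R^n$ with $\|\nu_i\|^2=n$.

Call the root and every node of the form $sj_s$ *good*. Call all other nodes *bad*. Good leaves have value 0 and bad leaves have value $H/2$.

Define vectors in $\mathbb R^A$ by
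$$e_0(j,l,\sigma)=\kappa b_j,\qquad e_i(j,l,\sigma)=\mathbf 1[j=j_s]\,\sigma\,w_i(l)\quad(1\le i\le m).$$
They are mutually orthogonal, with $\|e_0\|^2\le2n/m\le n$ and $\|e_i\|^2=n$ for $i\ge1$. Put
$$h_1=(e_0+e_1,\ \nu_1),\qquad h_i=(e_i-e_{i-1},\ \nu_i+\nu_{i-1})\quad(2\le i\le m),\qquad h_{m+1}=(-e_m,\ \nu_m).$$
The $h_i$ are mutually orthogonal: consecutive ones have inner product $-n+n=0$, and the other pairs share no constituent vector. Also $\sum_i\|h_i\|^2\le n+4nm\le5nm$.

Let $Y^0=\{0\}$ and, for $1\le r\le m+1$,
$$Y^r=\Big\{\sum_{i\le r}t_ih_i:\ 1\ge t_1\ge\dots\ge t_r\ge0\Big\}=\operatorname{conv}\{0,\ h_1,\ h_1+h_2,\ \dots,\ h_1+\dots+h_r\}.$$
Set $Y_s=Y^m$ if $s$ is good, and $Y_s=Y^{m+1}$ if $s$ is bad. The $\mathbb R^A$-components of the vertices of $Y_s$ are
$$0,\qquad e_0+e_1,\ \dots,\ e_0+e_m,\qquad\text{and also }e_0\text{ if }s\text{ is bad}. \tag{7}$$
These have sup norm at most 2. Moreover $0\in Y_s$ and $\operatorname{diam}Y_s\le\sqrt{5nm}$. So $\mathcal P_s$ consists of transition kernels, and by (6) it has diameter at most $D_s$. Every choice of hidden data thus gives an instance with parameter $\Lambda$.

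**Lemma 6.** Let $0\le r\le m$. If $q$ is orthogonal to $h_i$ for all $i>r$, then $\operatorname{Proj}_{Y_s}q=\operatorname{Proj}_{Y^r}q$, whether $s$ is good or bad.

*Proof.* By orthogonality,
$$\Big\|q-\sum_it_ih_i\Big\|^2=\Big\|q-\sum_{i\le r}t_ih_i\Big\|^2+\sum_{i>r}t_i^2\|h_i\|^2 .$$
Setting $t_i=0$ for $i>r$ preserves feasibility, so the projection lies in $Y^r$. ∎

### 3.3 The adversary

Split the $N$ queries into $L$ phases of $m-1$ queries each. At each node $s$ of level $t\ge1$, the adversary acts as follows.

1. In phases before $t$, it answers 0.
2. Just before phase $t$, it chooses $j_s$ and $b$ so that $e_0\perp\xi$ for all earlier queries $(\xi,\zeta)$ at $s$. This determines which nodes of level $t-1$ are good.
3. On the $r$-th query of phase $t$, it chooses $w_r$ and $\nu_r$ so that $e_r\perp\xi$ and $\nu_r\perp\zeta$ for all queries $(\xi,\zeta)$ at $s$ so far, including the current one. It answers with the projection onto $Y^r$.
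4. After phase $t$, it chooses $w_m$ and $\nu_m$ under the same conditions. At the root, it first waits for the output $\hat\pi$ and also imposes $\langle\hat\pi_s,e_m\rangle=0$.
5. In later phases, $Y_s$ is fully determined, and it answers truthfully.

*Step 2 is possible.* The admissible vectors $b$, before normalisation, form a subspace of dimension at least $W-N=W/2$. The orthogonal projector $Q$ onto this subspace has trace at least $W/2$, so $Q_{jj}\ge1/2$ for some $j$. Take $j_s=j$, and let $b$ be the $j$-th column of $Q$ divided by $Q_{jj}$. Then $b_j=1$ and $\|b\|^2=1/Q_{jj}\le2$. On level 1 we have $Q=I$, and we take $j_s=1$.

*Steps 3 and 4 are possible.* Including orthogonality to its predecessors, $w_r$ must satisfy at most $N+m=n/2$ homogeneous linear equations. Take an extreme point of the intersection of their solution space with $[-1,1]^n$. It has at least $n/2$ coordinates equal to $\pm1$, so it can be scaled down to squared norm $n/2$. For $\nu_r$, rescale any nonzero solution of its at most $n/2$ equations.

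*All answers are correct for the final instance.* A query before phase $t$ is orthogonal to every $h_i$. The $r$-th query of phase $t$ satisfies $\xi\perp e_i$ and $\zeta\perp\nu_i$ for all $i\ge r$, so it is orthogonal to $h_i$ for all $i>r$. Lemma 6 applies in both cases.

The algorithm is deterministic, so it outputs $\hat\pi$ when run on this fixed instance.

### 3.4 The values

Let $\pi$ be any stationary policy and put $u=V^\pi$. At an internal node $s$, let $\lambda_j$ be the total probability that $\pi_s$ gives to the actions $(j,\cdot,\cdot)$. The sets $Z_\pm$ have value $\pm H/2$, the set $Z_0$ has value 0, and the gate $[s,j]$ has value $\gamma\max\{u(s),u(sj)\}$. The Bellman equation at $s$ is therefore
$$u(s)=\gamma^3\sum_j\lambda_j\max\{u(s),u(sj)\}+\gamma\alpha H\max_{(e,\nu)\in Y_s}\langle\pi_s,e\rangle . \tag{8}$$
Since $0\in Y_s$, we get $u(s)\ge\gamma^3u(s)$. Hence $u(s)\ge0$ for every stationary policy.

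**The optimal value is 0.** At each internal node, put $\omega=-\frac{2\kappa}{n}\sum_{i=1}^mw_i$. Then $\|\omega\|^2=1/n$, so $\|\omega\|_1\le1$. Also $\langle\omega,w_i\rangle=-\kappa$ for every $i$. Define
$$\pi^*_s(j,l,\sigma)=\mathbf 1[j=j_s]\Big(\max\{\sigma\omega_l,0\}+\frac{1-\|\omega\|_1}{2n}\Big).$$
This is a probability vector of norm at most $n^{-1/2}+(2n)^{-1/2}$, so it lies in $X_s$. It satisfies $\langle\pi_s^*,e_0\rangle=\kappa$ and $\langle\pi_s^*,e_i\rangle=-\kappa$ for $i\ge1$.

By (7), at a good node equation (8) becomes $u(s)=\gamma^3\max\{u(s),u(sj_s)\}$. Induction from the leaves gives $u=0$ at all good nodes. Thus $\phi(\pi^*)=0$, and $\pi^*\in\Pi$ minimises $\phi$ over all stationary policies.

**The output has large value.** Now take $\pi=\hat\pi$, and let $s$ be a bad internal node or the root. Then
$$\max_{(e,\nu)\in Y_s}\langle\hat\pi_s,e\rangle\ \ge\ \langle\hat\pi_s,e_0\rangle=\kappa\sum_j\lambda_jb_j\ \ge\ \kappa(2\lambda_{j_s}-1). \tag{9}$$
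At a bad node, the first inequality holds because $e_0$ appears in (7). At the root, it holds because $e_0+e_m$ appears in (7) and $\langle\hat\pi_s,e_m\rangle=0$.

Put
$$\delta=\gamma\alpha H\kappa,\qquad U=\frac{\delta H}{6},\qquad \theta=\frac{\gamma^3}{4-3\gamma^3}<1.$$
We claim that $u(s)\ge\theta^tU$ whenever $s$ has level $t$ and is bad or is the root. For $t=0$ this holds because $\delta\le1$, so $U\le H/2$. For $t\ge1$ there are two cases.

- If $\lambda_{j_s}\ge3/4$, then (8) and (9) give $u(s)\ge\gamma^3u(s)+\delta/2$. Since $1-\gamma^3\le3/H$, we get $u(s)\ge U$.
- Otherwise the bad children have total weight at least $1/4$. In the sum in (8), use the induction hypothesis on exactly $1/4$ of the weight, and the lower bound $u(s)$ on the rest. The last term of (8) is nonnegative, so $u(s)\ge\gamma^3\big(\frac34u(s)+\frac14\theta^{t-1}U\big)$. This rearranges to $u(s)\ge\theta^tU$.

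This proves the claim.

Since $\gamma\ge1/2$, we have $\theta\ge1/29$. Also $1-\theta\le4(1-\gamma^3)\le12/H$ and $L-1\le H/24$, so Bernoulli's inequality gives $\theta^{L-1}\ge1/2$. Using (5),
$$\phi(\hat\pi)-\phi(\pi^*)\ \ge\ \frac{U}{58}=\frac{\gamma\Lambda H^2}{348\cdot16\sqrt2\,m}\ \ge\ \frac{\Lambda H^3}{348\cdot32\sqrt2\cdot26\,K}\ \ge\ 10^{-6}\,\frac{\Lambda H^3}{K}.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 3

The facts about $V^\pi$ and $V^*$ in Section 1.1 concern stationary policies and do not need convexity of $\mathcal P_s$. Danskin's theorem and the policy gradient theorem (see [4, Section 2.3]) give
$$\partial\phi(\pi)=\operatorname{conv}\{\nabla_\pi J(\pi,p):p\in\mathcal P,\ J(\pi,p)=\phi(\pi)\},$$
$$\nabla_{\pi_s}J(\pi,p)=d^{\,p}(s)\,\nabla_xf_s(\pi_s,p_s;V^{\pi,p}),$$
where $d^{\,p}(s)=\sum_{t\ge0}\gamma^t\Pr^{\pi,p}(s_t=s)\ge\rho_s$.

Write $g=\sum_i\lambda_i\nabla_\pi J(\pi,p^i)$ as a finite convex combination, with each $p^i$ a worst-case kernel. We have $V^{\pi,p^i}\le V^\pi$, the two sides have the same $\rho$-average, and $\rho$ has full support. Hence $V^{\pi,p^i}=V^\pi$ for all $i$.

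We now average the kernels with weights that depend on the state:
$$\bar d(s)=\sum_i\lambda_id^{\,p^i}(s)\ge\rho_s,\qquad \tilde p_s=\sum_i\frac{\lambda_id^{\,p^i}(s)}{\bar d(s)}\,p^i_s\in\operatorname{conv}\mathcal P_s .$$
Linearity of $f_s$ in $p$ gives
$$g_s=\bar d(s)\,\nabla_xf_s(\pi_s,\tilde p_s;V^\pi),\qquad f_s(\pi_s,\tilde p_s;V^\pi)=V^\pi(s).$$
It also gives $f_s(x,\tilde p_s;V^\pi)\le\max_{p\in\mathcal P_s}f_s(x,p;V^\pi)$ for every $x$, so $\min_xf_s(x,\tilde p_s;V^\pi)\le\mathcal TV^\pi(s)$.

Since $V^\pi=\mathcal T^\pi V^\pi\ge\mathcal TV^\pi$, we conclude that
$$
\begin{aligned}
\max_{\pi'\in\Pi}\langle g,\pi-\pi'\rangle&=\sum_s\bar d(s)\Big(V^\pi(s)-\min_{x\in\Delta_A}f_s(x,\tilde p_s;V^\pi)\Big)\\
&\ge\rho_{\min}\|V^\pi-\mathcal TV^\pi\|_\infty\\
&\ge\rho_{\min}(1-\gamma)\|V^\pi-V^*\|_\infty .
\end{aligned}
$$
The last norm is at least $\phi(\pi)-\min_\Pi\phi$. ∎
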